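\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fire}{\mathsf{fire}}
\newcommand{\vsub}{\mathsf{vsub}}
\newcommand{\shuf}{\mathsf{shuf}}
\newcommand{\vseq}{\mathsf{vseq}}
\newcommand{\mk}{\mathsf{k}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\snf}{\mathsf{snf}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\rb}{\mathsf{rb}}
\newcommand{\Let}{\mathtt{let}}
\newcommand{\App}{\mathtt{app}}
\newcommand{\Lam}{\mathtt{lam}}
\newcommand{\isub}[2]{\{#1{\shortleftarrow}#2\}}
\newcommand{\esub}[2]{[#1{\shortleftarrow}#2]}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\comm}[2]{\langle #1\mid #2\rangle}
\newcommand{\dec}[1]{\llbracket #1\rrbracket}
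\newcommand{\rl}[1]{\textup{(\textsf{#1})}}
\newcommand{\stuck}{\star}

\begin{document}

\title{The Shuffling Calculus Is Reasonable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Open Call-by-Value is presented by four calculi with the same terminating terms. Accattoli and Guerrieri showed that three of them share a reasonable time cost model. The fourth, the shuffling calculus, can take exponentially fewer $\beta_v$-steps than the others take steps, and they expected its number of $\beta_v$-steps not to be reasonable. We prove that it is, and that a still smaller measure suffices: the number of steps of the fireball calculus that substitute an abstraction. Termination can be established in time bilinear in this number and in the size of the term. Normal forms of the shuffling, value substitution and value sequent calculi can be computed in compact form, and compared, in deterministic polynomial time. For the first two calculi the results extend to strong evaluation. Comparing fireball normal forms within the same bound is equivalent to an open problem on tree grammars.
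\end{abstract}

\section{Introduction}

Plotkin's call-by-value (CBV) $\lambda$-calculus \cite{Plotkin} fires a $\beta$-redex only when its argument is a value. On closed terms this rule is all that weak evaluation needs, and the number of times it is used is a faithful measure of time. Proof assistants must also evaluate open terms \cite{GL}. There Plotkin's rule gets stuck too early, and it has to be supplemented.

Accattoli and Guerrieri \cite{AG16} compared four ways of doing so: the fireball calculus $\lambda_\fire$ \cite{PR,GL,ASC}, the value substitution calculus $\lambda_\vsub$ \cite{AP}, the shuffling calculus $\lambda_\shuf$ \cite{CG}, and the value sequent calculus $\lambda_\vseq$, a fragment of a calculus of Curien and Herbelin \cite{CH}. They proved that the four normalize the same terms, and named the common setting \emph{Open CBV}.

\paragraph{Three Measures.} The quantitative part of their theorem attaches three numbers $\mk(t)\le\me(t)\le\mm(t)$ to a normalizable term $t$:
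\begin{enumerate}
\item $\mm(t)$ counts all the steps of $\lambda_\fire$, or the multiplicative steps of $\lambda_\vsub$;
\item $\me(t)$ counts the $\beta_v$-steps of $\lambda_\shuf$, or the exponential steps of $\lambda_\vsub$;
\item $\mk(t)$ counts the \emph{abstraction steps} of $\lambda_\fire$, those that substitute an abstraction. The other steps of $\lambda_\fire$ are called \emph{inert}.
\end{enumerate}
Following Accattoli and Dal Lago \cite{ADL}, we call a measure a \emph{reasonable cost model} if three conditions hold. Turing machines are simulated with polynomial overhead in the measure. Normal forms can be computed, in compact form, in time polynomial in the measure and in the size of the term. Compact forms can be tested for equality in polynomial time.

\paragraph{The Missing Cost Model.} The measure $\mm$ is reasonable \cite{ASC}, and \cite{AG16} transfers it to $\lambda_\vsub$ and $\lambda_\vseq$. The transfer fails for $\lambda_\shuf$, because $\mm(t)$ can be exponential in $\me(t)$. For this reason \cite[Sect.~3.2]{AG16} asks whether $\me$ is reasonable and guesses that it is not. Five years later, the cost model of $\lambda_\shuf$ was still described as unclear \cite[Sect.~II]{ACSC}.

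\paragraph{Contributions.} We show that the exponentially many extra steps need not be performed.
\begin{enumerate}
\item \emph{A Cost Model for Shuffling}: both $\me$ and $\mk$ are reasonable cost models for $\lambda_\shuf$, $\lambda_\vsub$ and $\lambda_\vseq$. The equality test is deterministic.
\item \emph{Bilinear Termination}: for all four calculi, termination is established in time $O((\mk(t)+1)\,|t|)$. The bilinear machines of \cite{ASC,AG19} have $\mm(t)$ in place of $\mk(t)$.
\item \emph{Strong Evaluation}: for $\lambda_\shuf$ and $\lambda_\vsub$, the bounds persist when evaluation is iterated under abstractions.
\item \emph{Limits}: it matters that abstraction steps are counted in $\lambda_\fire$. Their least number in a derivation of $\lambda_\shuf$ is not reasonable, unless $\mathrm{P}=\mathrm{PSPACE}$.
\end{enumerate}
One case is left open. We compute the normal forms of $\lambda_\fire$ in compact form in time polynomial in $\mk(t)$ and $|t|$, but we do not know how to compare them in that time. We prove that this is possible exactly when equality of non-linear straight-line tree grammars is in $\mathrm{P}$.

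\paragraph{The Technique.} Evaluation never inspects an inert term. Once inert terms are forgotten, only an abstraction step can create a new environment, so an evaluator meets few different situations and can tabulate them. The normal form is harder to handle. It may contain exponentially many binders, and a shared fragment of it refers to different binders at each use. We number the binders and describe the normal form by a string grammar whose rules apply integer matrices to these numbers. We then give an equality test for such grammars.

\paragraph{Related Work.} Reasonable machines for Open CBV are in \cite{ASC,AG19}, and an equality test for their results is in \cite{CASC}. The strong machines of Accattoli, Condoluci and Sacerdoti Coen \cite{ACSC} and of Biernacka, Charatonik and Drab \cite{BCD} share the normalization of an abstraction among its occurrences in the result. We also share its applications to inert terms. The bounds of all these machines count inert steps. Guerrieri \cite{Guerrieri} measures $\me(t)$ by type derivations. Tabulating the effect of calls is an old idea, found for instance in Cook's simulation of pushdown automata \cite{Cook}.

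Equality of ordinary straight-line programs is in $\mathrm{P}$ by, among others, Plandowski \cite{Plandowski}. Like his test and the recent parallel test of Lohrey and Natterer \cite{LN}, ours keeps a short list of comparisons while their length decreases. It describes factors through the lowest rule that covers them, as in \cite{Charikar}. Lohrey and Schmidt-Schau{\ss} \cite{LSS} prune lists of equations by linear algebra when the two grammars are aligned. In our setting the letters vary with the context and the grammars are not aligned.

\paragraph{Road Map.} Sect.~\ref{s:calculi} recalls the calculi and states the main theorem. Sect.~\ref{s:eval} proves the bilinear bound. Sect.~\ref{s:compact} computes and compares normal forms. Sect.~\ref{s:var} treats strong evaluation and the two limits. Omitted proofs are in Appendix~\ref{a:proofs}.

\section{The Incarnations and Their Measures}\label{s:calculi}

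Terms are $t,u,s \Coloneqq x\mid\lambda x.t\mid tu$, possibly open and taken up to $\alpha$-equivalence. Values $v$ are variables and abstractions. We write $|t|$ for the size of $t$ and $t\isub{x}{u}$ for substitution. The four calculi are in Fig.~\ref{f:calculi}, with the usual side conditions against capture. In $\lambda_\vseq$, the command $c@\pi$ is obtained by putting $\pi$ in place of the only occurrence of $\epsilon$ in $c$ that is outside abstractions. A term $t$ is evaluated in $\lambda_\vseq$ through $\underline t$, the composite of the two translations of \cite[Sect.~4]{AG16}.

\begin{figure}[t]
\centering\small
$\begin{array}{l@{\qquad}l}
\lambda_\fire & \text{Fireballs } f\Coloneqq\lambda x.t\mid i \qquad \text{Inert terms } i\Coloneqq x\mid i f\\
 & (\lambda x.t)(\lambda y.u)\mapsto_{\beta_\lambda} t\isub{x}{\lambda y.u}\qquad (\lambda x.t)\,i\mapsto_{\beta_i} t\isub{x}{i}\\[6pt]
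\lambda_\vsub & \text{Extra constructor } t\esub{x}{u}\qquad \text{Lists } L\Coloneqq\plug{\cdot}\mid L\esub{x}{u}\\
 & L\plug{\lambda x.t}\,u\mapsto_{\mm} L\plug{t\esub{x}{u}}\qquad t\esub{x}{L\plug{v}}\mapsto_{\me} L\plug{t\isub{x}{v}}\\[6pt]
\lambda_\shuf & \text{Balanced contexts } B\Coloneqq\plug{\cdot}\mid tB\mid Bt\mid(\lambda x.B)t\\
 & (\lambda x.t)v\mapsto_{\beta_v} t\isub{x}{v}\\
 & ((\lambda x.t)u)s\mapsto_{\sigma_1}(\lambda x.ts)u\qquad v((\lambda x.t)u)\mapsto_{\sigma_3}(\lambda x.vt)u\\[6pt]
\lambda_\vseq & c\Coloneqq\comm{v}{\pi}\qquad v\Coloneqq x\mid\lambda x.c\qquad \pi\Coloneqq\epsilon\mid v\cdot\pi\mid\tilde\mu x.c\\
 & \comm{\lambda x.c}{v\cdot\pi}\mapsto\comm{v}{\tilde\mu x.(c@\pi)}\qquad \comm{v}{\tilde\mu x.c}\mapsto c\isub{x}{v}\\
 & x^\bullet=x\qquad(\lambda x.t)^\bullet=\lambda x.\underline t\qquad \underline v=\comm{v^\bullet}{\epsilon}\\
 & \underline{tu}=\underline u@\tilde\mu x.(\underline t@(x\cdot\epsilon))\quad(x\text{ fresh})
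\end{array}$
\caption{The four calculi. The rules of $\lambda_\shuf$ apply in balanced contexts. The other rules apply anywhere outside abstractions.}\label{f:calculi}
\end{figure}

\begin{proposition}[Known Properties, \cite{AG16,CG}]\label{p:known}
\begin{enumerate}
\item The four calculi are confluent and normalize the same terms.
\item In $\lambda_\vsub$, all maximal derivations from a normalizable term are finite and have the same length.
\item Let $t$ be normalizable. All its normalizing derivations in $\lambda_\fire$ have the same length $\mm(t)$ and the same number $\mk(t)$ of $\beta_\lambda$-steps. Those in $\lambda_\vsub$ have $\mm(t)$ $\mm$-steps and the same number $\me(t)$ of $\me$-steps. Those in $\lambda_\shuf$ have $\me(t)$ $\beta_v$-steps.
\item The normal forms of $\lambda_\fire$ are the fireballs. Those of $\lambda_\shuf$ are the terms $w$ given by $w\Coloneqq v\mid a\mid(\lambda x.w)a$ and $a\Coloneqq xv\mid xa\mid aw$.
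\end{enumerate}
\end{proposition}

We write $\nf_X(t)$ for the normal form of $t$ in $\lambda_X$. The following family exhibits the gap announced in \cite{AG16}.

\begin{proposition}[Exponential Gap]\label{p:gap}
Let $D=\lambda g.\lambda y.g(g(yy))$, $u_0=\lambda y.yy$, $u_{n+1}=Du_n$ and $t_n=u_n(zz)$. Then $\mk(t_n)=\me(t_n)=n$ and $\mm(t_n)=n+2^{n+1}-1$.
\end{proposition}

For the bilinear bound we use a unit-cost random access machine (RAM), whose input is a syntax tree with variable occurrences pointing to their binders. All polynomial bounds count bit operations.

\begin{theorem}[Abstraction Steps Suffice]\label{t:main}
Let $X\in\{\shuf,\vsub,\vseq\}$.
\begin{enumerate}
\item \emph{Termination}: there is a RAM program that halts exactly on the normalizable terms $t$, and does so in $O((\mk(t)+1)\,|t|)$ steps.
\item \emph{Results}: for normalizable $t$, one can compute $\mk(t)$, $\me(t)$, $\mm(t)$ in binary, and a compact representation of $\nf_X(t)$, in time polynomial in $|t|$ and $\mk(t)$. The representation gives the size and any prescribed symbol of $\nf_X(t)$ in polynomial time.
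\item \emph{Comparison}: whether two such representations denote the same normal form, up to $\alpha$-equivalence, is decidable in deterministic polynomial time.
\end{enumerate}
\end{theorem}

A run of $n$ steps of a fixed Turing machine on a word of length $p$ is simulated by a closed term in $O(n+p)$ weak $\beta_v$-steps \cite{DLA}. Since $\mk\le\me\le\mm$ (Lemma~\ref{l:impl}), the question of \cite{AG16} has a positive answer.

\begin{corollary}[The Shuffling Calculus Is Reasonable]
The measures $\me$ and $\mk$ are reasonable cost models for $\lambda_\shuf$, $\lambda_\vsub$ and $\lambda_\vseq$.
\end{corollary}

\section{Evaluation in Bilinear Time}\label{s:eval}

\subsection{An Evaluator for Open CBV}

Fix a term $t$ whose bound variables are distinct from each other and from its free variables. From now on $s$ ranges over \emph{occurrences} of subterms of $t$.

A \emph{name} is a free variable of $t$ or a positive integer, used as a fresh variable. A counter produces the new names $1,2,\dots$ in order. An \emph{environment} $\rho$ for $s$ maps each free variable of $t$ to itself, and each variable bound above $s$ to a name or to an \emph{address}. A \emph{closure} is a pair $(s,\rho)$ with $s$ an abstraction. A global heap $H$ maps addresses to closures, and its entries never change.

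The term $\dec{s,\rho}$ is obtained from $s$ by replacing each free variable $x$ by $\rho(x)$ if this is a name, and by $\dec{H(\rho(x))}$ otherwise. For a name $b$ we set $\dec b=b$.

The evaluator is in Fig.~\ref{f:ev}. A call returns a name, a closure, or the token $\stuck$, which stands for an irreducible application. The \emph{run} on $t$ is the call $\ev(t,\rho_0)$, where $\rho_0$ is the identity on free variables. Its calls form the \emph{call tree}, in which every node has at most three children.

\begin{figure}[t]
\centering\small
\begin{tabular}{l@{\quad}l}
$\ev(x,\rho)$ & return $\rho(x)$ if it is a name, and $H(\rho(x))$ otherwise\\
$\ev(\lambda x.s,\rho)$ & return $(\lambda x.s,\rho)$\\
$\ev(s_1s_2,\rho)$ & compute $r_1=\ev(s_1,\rho)$, then $r_2=\ev(s_2,\rho)$\\
 & \rl{stuck} if $r_1$ is not a closure, return $\stuck$\\
 & if $r_1=(\lambda x.s_3,\rho')$, return $\ev(s_3,\rho'[x\mapsto b])$, where\\
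 & \quad\rl{abs} if $r_2$ is a closure, $b$ is a new address with $H(b)=r_2$\\
 & \quad\rl{var} if $r_2$ is a name, $b=r_2$\\
 & \quad\rl{let} if $r_2=\stuck$, $b$ is a new name
\end{tabular}

\bigskip
$\begin{array}{l@{\quad}|@{\quad}l@{\quad}l@{\quad}|@{\quad}l@{\quad}l}
 & \lambda_\vsub:\ P & C & \lambda_\shuf:\ P & C\\\hline
\rl{abs},\ \rl{var} & P_1P_2P_3 & C_3 & P_1P_2P_3 & C_3\\
\rl{let} & P_1\,\Let\,P_2C_2\,b\,P_3 & C_3 & P_1P_2\,\Let\,C_2\,b\,P_3 & C_3\\
\rl{stuck},\ r_1\ne\stuck & \varepsilon & \App\,P_1C_1P_2C_2 & P_1P_2 & \App\,C_1C_2\\
\rl{stuck},\ r_1=\stuck & \varepsilon & \App\,P_1C_1P_2C_2 & P_1 & \App\,C_1P_2C_2
\end{array}$
\caption{The evaluator, and the words of a call on an application. The words of its $j$-th sub-call are $P_j$ and $C_j$.}\label{f:ev}
\end{figure}

\paragraph{Codes of Normal Forms.} We write normal forms as words. Outside values, $\Let\,u\,b\,u'$ stands for $u'\esub{b}{u}$ in $\lambda_\vsub$ and for $(\lambda b.u')u$ in $\lambda_\shuf$. Any other application $uu'$ is written $\App\,u\,u'$. Values are written in prefix notation, with de Bruijn indices for the variables that they bind. A list of $\Let$-bindings is then a prefix, and plugging a term into it is concatenation.

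The \emph{code} of a normal form is the word in which the $\Let$-binders are named $1,2,\dots$ from left to right. All other symbols are represented by fixed negative integers. Two normal forms are $\alpha$-equivalent exactly when they have the same code.

Each returning call has two words, a \emph{prefix} $P$ and a \emph{core} $C$. For a call on a variable or an abstraction, $P$ is the empty word $\varepsilon$ and $C$ is the word of $\dec{s,\rho}$. For an application they are given in Fig.~\ref{f:ev}. For instance, on $(\lambda x.x)((\lambda y.yy)(zz))$ the word $PC$ for $\lambda_\shuf$ is $\Let\ \App\,z\,z\ 1\ \Let\ \App\,1\,1\ 2\ 2$. This is the code of the normal form $(\lambda y.(\lambda x.x)(yy))(zz)$.

\begin{lemma}[Implementation]\label{l:impl}
Consider a call $\ev(s,\rho)$ and let $u=\dec{s,\rho}$. The call returns if and only if $u$ is normalizable. In that case:
\begin{enumerate}
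\item \emph{Steps}: its call tree uses \rl{abs} $\mk(u)$ times, \rl{var} $\me(u)-\mk(u)$ times, and \rl{let} $\mm(u)-\me(u)$ times.
\item \emph{Normal Forms}: for $X\in\{\vsub,\shuf\}$, the word $PC$ denotes $\nf_X(u)$. Its binders, from left to right, are the names created by the call, in order of creation.
\end{enumerate}
In particular, the word $PC$ of the run is the code of $\nf_X(t)$.
\end{lemma}

\subsection{Few Calls Are Different}

The \emph{frame} $\bar\rho$ of an environment is its restriction to the variables mapped to addresses. The \emph{label} of a call $\ev(s,\rho)$ is $(s,\bar\rho)$. The rules \rl{var} and \rl{let} extend an environment without changing its frame, and this is the reason why they can be left out of the count.

\begin{lemma}[Few Labels]\label{l:labels}
Let $t$ be normalizable and $N=(\mk(t)+1)\,|t|$. At most $N$ labels occur in the run on $t$, and no label occurs twice on a branch of the call tree.
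\end{lemma}

The \emph{tabulating evaluator} replaces every name by a single token. It equips each frame with a table that has one cell for each occurrence $s$. A call on $s$ stores its result in this cell, and a call that finds the cell filled returns its content at once.

\begin{theorem}[Bilinear Termination]\label{t:bilinear}
The tabulating evaluator halts exactly on the normalizable terms, in $O((\mk(t)+1)\,|t|)$ RAM steps. Moreover, $\mk(t)$, $\me(t)$ and $\mm(t)$ are computable in time polynomial in $|t|$ and $\mk(t)$.
\end{theorem}

\section{Compact Normal Forms and Their Comparison}\label{s:compact}

\subsection{Folding the Call Tree}

Two calls with the same label produce words that differ in their names. We need a grammar format that can compute these names.

A \emph{matrix program} of dimension $d$ is a list of rules $A\to X_1\cdots X_n$, one for each nonterminal $A$. Each \emph{item} $X_j$ is either a linear form $\alpha\in\Z^{1\times d}$, or a pair $(B,M)$ of an earlier nonterminal and a matrix $M\in\Z^{d\times d}$. Integers are written in binary. For $\mathbf u\in\Q^d$, the word $A(\mathbf u)$ is obtained by concatenating the letter $\alpha\mathbf u$ for each item $\alpha$ and the word $B(M\mathbf u)$ for each item $(B,M)$. Its length does not depend on $\mathbf u$, and each of its letters is linear in $\mathbf u$. A word is \emph{represented} by a program together with a nonterminal and an integer vector.

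Call a node of the call tree \emph{quiet} if its subtree does not use \rl{abs}. By Lemma~\ref{l:labels} only polynomially many calls are not quiet, and they can be executed one by one. For quiet calls, two nonterminals per label suffice.

\begin{lemma}[Folding]\label{l:fold}
Let $t$ be normalizable and $X\in\{\vsub,\shuf\}$. A matrix program representing the code of $\nf_X(t)$ is computable in time polynomial in $|t|$ and $\mk(t)$.
\end{lemma}

\subsection{Equality of Matrix Programs}

The test looks for the first mismatch between two words. It keeps a list of blocks of positions, one of which contains that mismatch if there is any, and it repeatedly halves the blocks. Around each block, the difference of the two words is described by two vectors and two shifts. If this description depends linearly, over the rational functions $\Q(z)$, on those of earlier blocks, then the first mismatch cannot lie in the block. The next lemma gives a sufficient condition for such a dependence that can be checked over $\Q$.

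\begin{lemma}[Signatures]\label{l:sign}
For $\xi,\eta\in\Q^q$ and $a,b\in\mathbb N$, put
\[
E=(z^a\xi,\,z^b\eta)\in\Q(z)^{2q},\qquad
S=\big((a-b)^i\xi,\ (a-b)^i\eta\big)_{0\le i\le q^2}\in\Q^{2q(q^2+1)}.
\]
Let $E_j,S_j$ be defined likewise from finitely many tuples $(\xi_j,\eta_j,a_j,b_j)$. If $S$ is in the $\Q$-span of the $S_j$, then $E$ is in the $\Q(z)$-span of the $E_j$.
\end{lemma}

\begin{theorem}[Equality of Matrix Programs]\label{t:eq}
Equality of two words represented by matrix programs is decidable in deterministic polynomial time. The length and any prescribed letter of such a word are computable in polynomial time.
\end{theorem}

\subsection{The Value Sequent Calculus}

The translation $\underline{\,\cdot\,}$ puts the argument of an application first and gives it a binder. Evaluating in that order adapts our construction to $\lambda_\vseq$. The codes and the modified evaluator are defined in Appendix~\ref{a:compact}.

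\begin{lemma}[Folding for Sequents]\label{l:seq}
Lemma~\ref{l:fold} also holds for $X=\vseq$.
\end{lemma}

Theorem~\ref{t:main} now follows. Point~1 and the three counts are Theorem~\ref{t:bilinear}. The representations come from Lemmas~\ref{l:fold} and~\ref{l:seq}, and they are accessed and compared by Theorem~\ref{t:eq}.

\section{Variations and Limits}\label{s:var}

\paragraph{From Open to Strong Evaluation.} As in \cite{GL,AG16}, strong evaluation iterates open evaluation under abstractions. Let $X\in\{\vsub,\shuf\}$. The \emph{outer abstractions} of $\nf_X(t)$ are the maximal occurrences of abstraction values in its code. Thus the binders of $\Let$s are not included. Define $\snf_X(t)$ by replacing each outer abstraction $\lambda x.u$ by $\lambda x.\snf_X(u)$, and set $\mk^*(t)=\mk(t)+\sum\mk^*(u)$, summing over these occurrences. Both are defined when this recursion terminates.

\begin{theorem}[Strong Evaluation]\label{t:strong}
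There is a RAM program that halts exactly when $\snf_X(t)$ is defined, in $O((\mk^*(t)+1)\,|t|)$ steps. In that case a matrix program for $\snf_X(t)$ is computable in time polynomial in $|t|$ and $\mk^*(t)$. Hence strong normal forms can be compared in deterministic time polynomial in these two parameters of the two terms.
\end{theorem}

\paragraph{Comparing Fireballs.} The fireball calculus copies inert terms, so its normal forms can be doubly exponential in $\mk(t)$. The matching format is that of \emph{non-linear straight-line tree grammars}. These are lists of first-order definitions $A(y_1,\dots,y_r)=T$, where the tree $T$ is built from terminal symbols, parameters and earlier nonterminals, and a parameter may occur any number of times. Let \textsc{TreeEq} be the problem of deciding whether two nonterminals without parameters denote the same tree. It is in $\mathrm{PSPACE}$ \cite{BLM}, and we know of no polynomial-time algorithm for it; see \cite{Lohrey} for a survey.

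\begin{proposition}[Fireballs Are Tree Grammars]\label{p:fire}
\begin{enumerate}
\item For normalizable $t$, a non-linear straight-line tree grammar for $\nf_\fire(t)$ is computable in time polynomial in $|t|$ and $\mk(t)$.
\item For normalizable $t$ and $u$, the equality $\nf_\fire(t)=\nf_\fire(u)$ is decidable in time polynomial in $|t|$, $|u|$, $\mk(t)$, $\mk(u)$ if and only if \textsc{TreeEq} is in $\mathrm P$.
\end{enumerate}
\end{proposition}

\paragraph{Variable Steps Cannot Always Be Ignored.} One might try to count, directly in $\lambda_\shuf$, only the $\beta_v$-steps whose argument is an abstraction. This number depends on the derivation, because $\lambda_\shuf$ can pass a variable around before replacing it by an abstraction. Its minimum is too small. Let $\mathsf{tt}=\lambda x.\lambda y.x$ and $\mathsf{ff}=\lambda x.\lambda y.y$.

\begin{proposition}[Free Variable Steps Decide PSPACE]\label{p:qbf}
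From a closed quantified Boolean formula $\Phi$ one can compute in polynomial time a closed term $t_\Phi$ whose normal form in $\lambda_\shuf$ is $\mathsf{tt}$ if $\Phi$ is true and $\mathsf{ff}$ otherwise. Some normalizing derivation from $t_\Phi$ substitutes an abstraction in only $O(|\Phi|)$ steps.
\end{proposition}

So this minimum is not a reasonable cost model unless $\mathrm P=\mathrm{PSPACE}$.

\section{Conclusions and Future Work}

The exponential gap between $\lambda_\shuf$ and the other incarnations of Open CBV does not prevent $\lambda_\shuf$ from having a reasonable cost model. Each of the four calculi is now known to be reasonable with respect to its own steps. For three of them, the abstraction steps of $\lambda_\fire$ already suffice.

\paragraph{Future Work.} Two questions remain.
\begin{enumerate}
\item \emph{Fireballs}: by Proposition~\ref{p:fire}, the measure $\mk$ is reasonable for $\lambda_\fire$, equality test included, exactly when \textsc{TreeEq} is in $\mathrm P$. We have not settled this.
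\item \emph{Overhead}: only our termination bound is bilinear. We have not tried to lower the degrees of the polynomials for folding and comparison.
\end{enumerate}

\newpage
\appendix
\section*{Technical Appendix}
\section{Omitted Proofs}\label{a:proofs}

\subsection{Proofs of Section~\ref{s:calculi} (The Incarnations and Their Measures)}

\paragraph{Proof of Proposition~\ref{p:gap}.}
Let $v_0=u_0$ and $v_{j+1}=\lambda y.v_j(v_j(yy))$. The term $Dv_j$ reduces to $v_{j+1}$ by one $\beta_\lambda$-step, or by one $\mm$-step and one $\me$-step. So $t_n$ reduces to $v_n(zz)$ by $n$ such rounds.

In $\lambda_\fire$, induction on $j$ shows that $v_j\,i$ reduces to an inert term by $\beta_i$-steps alone. Hence $\mk(t_n)=n$.

In $\lambda_\vsub$, call a term \emph{blocked} if it is normal and of the form $L\plug{u'u''}$. If $u$ is blocked, then $v_j\,u$ reduces to a blocked term by $2^{j+1}-1$ $\mm$-steps. Indeed, $v_0u\to_\mm(yy)\esub{y}{u}$, and $v_{j+1}u\to_\mm(v_j(v_j(yy)))\esub{y}{u}$, to which the induction hypothesis applies twice. This gives $\me(t_n)$ and $\mm(t_n)$. \qed

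\subsection{Proofs of Section~\ref{s:eval} (Evaluation in Bilinear Time)}

\paragraph{Proof of Lemma~\ref{l:impl}.}
\emph{Soundness for $\lambda_\vsub$ and $\lambda_\shuf$.} We identify terms with their words. For a call that returns $r$, we prove by induction on its call tree that:
\begin{enumerate}
\item[(a)] $P$ is a list of bindings, $u$ reduces to $PC$, and $PC$ is normal;
\item[(b)] if $r\ne\stuck$ then $C=\dec r$; otherwise $C$ is an application, which in $\lambda_\shuf$ has the form $a$ of Proposition~\ref{p:known};
\item[(c)] in $\lambda_\vsub$, the derivation has one $\mm$-step for each use of \rl{abs}, \rl{var} or \rl{let}, and one $\me$-step for each use of \rl{abs} or \rl{var};
\item[(d)] the binders of $PC$ are the names created by the call, in order.
\end{enumerate}
Calls on variables and abstractions are immediate. For $s=s_1s_2$, the induction hypothesis gives $u\to^*\App\,P_1C_1P_2C_2$. No variable is captured below: the names bound in $P_1$ do not occur in $P_2C_2$, and those bound in $P_2$ are created after $r_1$ is returned.

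In $\lambda_\vsub$, if $r_1$ is not a closure, this term is normal by (b). Otherwise $C_1=\lambda x.u'$, and an $\mm$-step gives $P_1\,\Let\,P_2C_2\,x\,u'$. Put $u_3=\dec{s_3,\rho'[x\mapsto b]}$. If $r_2\ne\stuck$, then $C_2$ is a value with $u'\isub{x}{C_2}=u_3$, and an $\me$-step gives $P_1P_2\,u_3$. If $r_2=\stuck$, renaming $x$ to $b$ gives $P_1\,\Let\,P_2C_2\,b\,u_3$. In both cases $u_3$ is outside abstractions and reduces to $P_3C_3$. The result is normal, because $C_3$ is normal and each binding of $P$ holds a normal term that is not of the form $L\plug v$.

In $\lambda_\shuf$, lists of bindings are balanced contexts, and $\sigma_1$-steps give $P_1\,\App\,C_1P_2C_2$. If $r_1=\stuck$, the core of this term has the form $aw$, and we are done. Otherwise $C_1$ is a value, and $\sigma_3$-steps give $P_1P_2\,\App\,C_1C_2$. If $r_1$ is a name, the core has the form $xv$ or $xa$. If $r_1$ is a closure and $r_2\ne\stuck$, a $\beta_v$-step gives $P_1P_2\,u_3$. If $r_1$ is a closure and $r_2=\stuck$, the term already is $P_1P_2\,\Let\,C_2\,b\,u_3$. In the last two cases we reduce $u_3$ to $P_3C_3$. Every binding of $P$ holds a term of the form $a$, so $PC$ is normal.

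For (d), each word $PC$ of Fig.~\ref{f:ev} is obtained from $P_1C_1\,P_2C_2\,b\,P_3C_3$ by omitting the parts that the rule does not produce, inserting $\Let$ and $\App$, and deleting or moving cores that are values. Values contain no named binders.

\emph{Soundness for $\lambda_\fire$.} Let $\theta$ assign inert terms to the names that exist when the call starts. We extend $\theta$ to the names created by the call so that $u\theta$ reduces to a fireball $f$, with one $\beta_\lambda$-step for each \rl{abs} and one $\beta_i$-step for each \rl{var} or \rl{let}. Moreover $f=\dec r\theta$ if $r\ne\stuck$, and $f$ is inert if $r=\stuck$.

By induction, the first two sub-calls give $u\theta\to^*f_1f_2$. In case \rl{stuck}, $f_1$ is inert and we take $f=f_1f_2$. Otherwise $f_1$ is an abstraction, and $f_2$ is an abstraction exactly in case \rl{abs}. In case \rl{let}, set $\theta(b)=f_2$. In the three cases, one step of the stated kind leads to $u_3\theta$, and we take $f=f_3$. With $\theta$ initially the identity, this and (c) prove Point~1.

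\emph{Completeness.} Let $u$ be normalizable, and let $\ell(u)$ be the length of its normalizing derivations in $\lambda_\vsub$. We show that the call returns, by induction on the pair $(\ell(u),|s|)$. Let $s=s_1s_2$. By Proposition~\ref{p:known}.2, each $\dec{s_j,\rho}$ is normalizable and has $\ell$ at most $\ell(u)$. So the first two sub-calls return. If there is a third, the derivation above leads in at least one step to a term containing $u_3$ outside abstractions. Then $u_3$ is normalizable and $\ell(u_3)<\ell(u)$, so this sub-call returns too. \qed

\paragraph{Shapes.} The \emph{shape} of a call or of a result is obtained by recursively replacing every address by its closure, and every name by one fixed token. The evaluator never compares names or addresses. Hence the shape of a call determines whether it returns, the shape of its result, and its whole call tree, decorated with rules and shapes. Two calls with the same label have the same shape: their environments have the same domain and the same addresses, and all other entries are names.

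\paragraph{Proof of Lemma~\ref{l:labels}.}
The first two sub-calls of a call inherit its frame. The third extends the environment $\rho'$ of a closure, which is the environment of an earlier call, by a variable outside the domain of $\rho'$. In cases \rl{var} and \rl{let} its frame is therefore $\bar\rho'$. So the frames are the empty one and one for each use of \rl{abs}. By Lemma~\ref{l:impl} there are at most $\mk(t)+1$ of them, and at most $N$ labels.

If a call had the label of a proper ancestor, the finite call tree of that ancestor would be isomorphic to one of its proper subtrees. \qed

\paragraph{Proof of Theorem~\ref{t:bilinear}.}
Represent an environment by a pointer to its frame. A frame is an array indexed by the variables of $t$, together with its table. A use of \rl{abs} copies one array and creates one empty table, in $O(|t|)$ steps. Apart from this and from its sub-calls, a call takes constant time.

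A filled cell holds the result of a completed call of the same shape as the current one. By induction on the computation, the tabulating evaluator therefore traverses the call tree of the run, with the same shapes, except that it skips some finite subtrees. So it halts exactly when the run does.

Suppose that it halts. It uses \rl{abs} at most $\mk(t)$ times, so it creates at most $N$ cells. No cell is computed twice, since the second computation would start inside the first and give a descendant of the same shape. Each computed cell causes at most three calls. The total time is $O(N)$.

Finally, store in each cell the number of uses of each rule in the full call tree of its call. These numbers are obtained by addition. They are below $3^N$, because branches have at most $N$ nodes. Lemma~\ref{l:impl} turns them into $\mk(t)$, $\me(t)$ and $\mm(t)$. \qed

\subsection{Proofs of Section~\ref{s:compact} (Compact Normal Forms and Their Comparison)}\label{a:compact}

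\paragraph{Proof of Lemma~\ref{l:fold}.}
The \emph{input} of a call $\ev(s,\rho)$ is an integer vector $\mathbf u$. Its coordinates are the constant $1$, the value of the counter when the call starts, and one coordinate for each variable $x$ of $t$. The latter is $\rho(x)$ if this is a name, and $0$ otherwise. A call is determined by its label, its input and the heap.

\emph{Values.} The word of a value $\dec{s,\rho}$ is the prefix notation of $s$, with each free variable $x$ replaced by the name $\rho(x)$ or by the word of $\dec{H(\rho(x))}$. No index has to be shifted, because the inserted words have no dangling indices. Whenever an address $\ell$ is allocated, we add a nonterminal $W_\ell$ for the word of $\dec{H(\ell)}$. Its rule has at most $|t|$ items and refers to the $W_{\ell'}$ of older addresses. Its names are known integers, so it uses only the constant coordinate of its argument.

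\emph{Summaries.} A \emph{summary} of a label $\kappa=(s,\bar\rho)$ consists of an integer $n_\kappa$, a result $r_\kappa$ whose names are given by linear forms, and two nonterminals $P_\kappa,C_\kappa$. We require that every call with label $\kappa$ and input $\mathbf u$ is quiet, creates $n_\kappa$ names, returns $r_\kappa(\mathbf u)$, and has the words $P_\kappa(\mathbf u)$ and $C_\kappa(\mathbf u)$. The following \emph{attempt} either builds a summary or fails. Summaries are stored and reused.

If $s$ is a variable or an abstraction, then $n_\kappa=0$ and $P_\kappa$ is empty. The names in $r_\kappa$ are coordinates of $\mathbf u$ or constants read from the heap. The rule of $C_\kappa$ is built as for $W_\ell$, with coordinates of $\mathbf u$ for the names of the environment.

If $s=s_1s_2$, attempt $\kappa_1=(s_1,\bar\rho)$ and then $\kappa_2=(s_2,\bar\rho)$, and fail as soon as one of them fails. The inputs of these sub-calls are $M_1\mathbf u=\mathbf u$ and $M_2\mathbf u$, where $M_2$ adds $n_{\kappa_1}$ to the counter. The two summaries determine the rule.
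\begin{itemize}
\item If it is \rl{abs}, fail.
\item If it is \rl{stuck}, set $r_\kappa=\stuck$ and $n_\kappa=n_{\kappa_1}+n_{\kappa_2}$.
\item If it is \rl{var} or \rl{let}, then $r_{\kappa_1}$ determines the label $\kappa_3$ of the third sub-call. The name $b$ is a linear form in $\mathbf u$: it is $r_{\kappa_2}(M_2\mathbf u)$ for \rl{var}, and the counter plus $n_{\kappa_1}+n_{\kappa_2}+1$ for \rl{let}. The other names of the new environment are the forms in $r_{\kappa_1}$. The counter has grown by $n_{\kappa_1}+n_{\kappa_2}$, plus one for \rl{let}. So the third input is $M_3\mathbf u$ for a known matrix $M_3$. Attempt $\kappa_3$, and fail if this fails. Otherwise set $r_\kappa(\mathbf u)=r_{\kappa_3}(M_3\mathbf u)$, and let $n_\kappa$ be the total growth of the counter.
\end{itemize}
The rules of $P_\kappa$ and $C_\kappa$ are those of Fig.~\ref{f:ev}, with $(P_{\kappa_j},M_j)$ for $P_j$ and $(C_{\kappa_j},M_j)$ for $C_j$.

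An attempt on the label of a call of the run follows the subtree of that call up to the first use of \rl{abs}. Until then the heap does not change. So the attempt succeeds exactly when the call is quiet, and it meets only labels of the run. Every linear form that arises is a coordinate, or the counter plus a constant, or a constant. These constants are codes of symbols or are bounded by the number of names of the run, which is below $3^N$.

\emph{The Algorithm.} Perform the run, keeping the actual heap and the actual input of each call. At each call, attempt its label. If the attempt succeeds, read the result and the new counter from the summary, and skip the call. If it fails, execute the call as in Fig.~\ref{f:ev}, treating its sub-calls in the same way. When it returns, give it two new nonterminals with the rules of Fig.~\ref{f:ev}. Here $b$ is a constant, and the matrix attached to a sub-call sends every vector with first coordinate $1$ to the actual input of that sub-call. By Lemma~\ref{l:impl}, the two nonterminals of the root together represent the code of $\nf_X(t)$.

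A call that is not quiet lies on the branch leading to one of the $\mk(t)$ uses of \rl{abs}. By Lemma~\ref{l:labels} there are at most $\mk(t)N$ such calls, so the algorithm starts at most $3\mk(t)N+1$ attempts. Within one attempt, the recursive attempts that fail form a single branch, of length at most $N$. At most $N$ summaries are built altogether. All integers have polynomially many bits, so the time is polynomial. \qed

\paragraph{Proof of Lemma~\ref{l:sign}.}
It suffices to show that a $\Q(z)$-linear form $\varphi$ that vanishes on all $E_j$ vanishes on $E$. Define $\Q$-linear maps $f,g\colon\Q^q\to\Q(z)$ by $f(\xi')=\varphi(\xi',0)$ and $g(\eta')=-\varphi(0,\eta')$. Put $o=a-b$ and $o_j=a_j-b_j$. The hypothesis on $\varphi$ says that
\begin{equation}\label{e:shift}
z^{o_j}f(\xi_j)=g(\eta_j)\quad\text{for all }j.
\end{equation}
The degree of a non-zero rational function is the degree of its numerator minus that of its denominator. Functions of pairwise distinct degrees are linearly independent over $\Q$. So the non-zero values of $f$ have at most $q$ degrees, and the same holds for $g$. Let $O$ be the set of differences between a degree taken by $g$ and one taken by $f$, so that $|O|\le q^2$. By~\eqref{e:shift}, for each $j$ either $o_j\in O$ or $f(\xi_j)=g(\eta_j)=0$.

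Choose a polynomial $p$ over $\Q$, of degree at most $q^2$, that is $1$ at $o$ and $0$ on $O\setminus\{o\}$. If $S=\sum_j\gamma_jS_j$, then $(\xi,\eta)=\sum_j\gamma_j\,p(o_j)\,(\xi_j,\eta_j)$. Therefore
\[
z^{-b}\varphi(E)=z^of(\xi)-g(\eta)=\sum_j\gamma_j\,p(o_j)\,\big(z^of(\xi_j)-g(\eta_j)\big).
\]
Each summand is zero. If $o_j=o$, this is~\eqref{e:shift}. If $o_j\in O\setminus\{o\}$, then $p(o_j)=0$. In the remaining case $f(\xi_j)=g(\eta_j)=0$. \qed

\paragraph{Proof of Theorem~\ref{t:eq}.}
Merge the two programs into one of a common dimension $d$, and compute the lengths of all nonterminals. We may assume that the two words $w,w'$ have the same length $n^*\ge1$. Index them from $0$, and let $\delta_n=w_n-w'_n$.

\emph{Windows.} For an item of the rule of $A$ and a vector $\mathbf u\in\Q^d$, write $A(\mathbf u)$ on $\Z$ so that the factor produced by that item starts at index $0$, and pad with zeros. Let $q$ be $d$ times the total number of items. Taking one vector per item and adding the sequences defines a linear map $\xi\mapsto\hat\xi$ from $\Q^q$ to $\Q^\Z$.

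Given a non-empty interval $I\subseteq[0,n^*)$, we can compute $\xi\in\Z^q$ and $c\in I$ such that
\begin{equation}\label{e:window}
w_n=\hat\xi_{n-c}\quad\text{for all }n\in I.
\end{equation}
To do so, descend from the start nonterminal as long as a single item $(B,M)$ covers $I$. This stops at some $A(\mathbf u)$ that covers $I$. The item containing the last position of $I$ is a letter or does not cover $I$, so it starts at some $c\in I$. Let $\xi$ have $\mathbf u$ at that item and zeros elsewhere. The descent meets each nonterminal at most once, so $\xi$ has polynomially many bits. The same applies to $w'$. For $|I|=1$ the descent gives access to a letter.

\emph{The Test.} At scale $h$, a power of $2$, the \emph{block} $p$ is the interval $[p,p+h)$, where $p$ is a multiple of $h$ in $[0,n^*)$. We keep a set of \emph{candidate} blocks with the following invariant: if $w\ne w'$, the first mismatch lies in a candidate. Start with the block $0$ at the least scale $h\ge n^*$. While $h>1$, replace every candidate by its halves that meet $[0,n^*)$, and prune as below. At scale $1$, compare the letters at all candidates.

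\emph{Pruning.} Let $K=2q+1$ and $I_p=[p-Kh,\,p+Kh]$. At most $2K$ blocks have $I_p\not\subseteq[0,n^*)$, and these are never discarded. For every other candidate $p$, applying~\eqref{e:window} to $w$ and $w'$ on $I_p$ gives vectors $\xi_p,\eta_p$ and integers $x,y\in[-Kh,Kh]$ with
\begin{equation}\label{e:delta}
\delta_{p+n}=(\hat\xi_p)_{n+x}-(\hat\eta_p)_{n+y}\quad\text{for }|n|\le Kh.
\end{equation}
Write $x=x_0+a_p$ and $y=y_0+b_p$, where $x_0,y_0$ are multiples of $h$ and $0\le a_p,b_p<h$. The \emph{class} of $p$ is the triple formed by $x_0$, $y_0$ and the residue of $p/h$ modulo $K+1$. Define $E_p$ and $S_p$ from $(\xi_p,\eta_p,a_p,b_p)$ as in Lemma~\ref{l:sign}. Discard $p$ if $S_p$ is in the $\Q$-span of the $S_j$, where $j$ ranges over the candidates $j<p$ of the same class.

There are at most $(2K+1)^2(K+1)$ classes. In each of them the surviving vectors $S_p$ are linearly independent, so at most $2q(q^2+1)$ candidates survive. Their entries have polynomially many bits, and there are $O(1+\log n^*)$ scales. Hence the test runs in polynomial time.

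\emph{Pruning Preserves the Invariant.} Suppose that the first mismatch is $p+n_0$ with $0\le n_0<h$, and that $p$ is discarded. An earlier candidate $j$ of its class satisfies $j\le p-(K+1)h$, so $\delta$ vanishes on $I_j$.

By Lemma~\ref{l:sign}, $E_p$ is in the $\Q(z)$-span of these $E_j$. Choose a basis among them. It has at most $2q$ elements, and all entries are polynomials of degree less than $h$. Cramer's rule gives
\begin{equation}\label{e:cramer}
G\,E_p=\sum_jG_j\,E_j
\end{equation}
with $G,G_j\in\Q[z]$ of degree at most $2qh$ and $G\ne0$.

Let $z$ act on sequences by $(z\sigma)_n=\sigma_{n+1}$. Let $\Psi\colon\Q[z]^{2q}\to\Q^\Z$ be the $\Q[z]$-linear map with $\Psi(\xi,\eta)_n=\hat\xi_{n+x_0}-\hat\eta_{n+y_0}$ for constant vectors $\xi,\eta$. By~\eqref{e:delta}, for every $j$ in the class, including $p$, we have $\Psi(E_j)_n=\delta_{j+n}$ whenever $|n|\le Kh$.

Apply $\Psi$ to~\eqref{e:cramer} and evaluate at the index $n_0-\deg G$. Only indices between $-2qh$ and $Kh$ are involved. The right-hand side is $0$. On the left, $\delta$ vanishes before $p+n_0$, so the only remaining term is $\delta_{p+n_0}$ times the leading coefficient of $G$. This is not $0$, a contradiction. \qed

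\paragraph{Proof of Lemma~\ref{l:seq}.}
\emph{Codes.} We read words as commands. A value $v$ stands for $\underline v$. The word of an application $yv_1\cdots v_n$, with $n\ge1$, stands for $\comm{y}{v_1^\bullet\cdot\ldots\cdot v_n^\bullet\cdot\epsilon}$. If $c$ is such an application, $\Let\,c\,b\,c'$ stands for $c@\tilde\mu b.c'$. All these commands are normal.

With binders numbered from left to right, a command has at most one such word, provided that $t\mapsto\underline t$ is injective. It is, because it has the following left inverse $\rb$. Let $\rb$ fix variables and commute with abstraction, and put $\rb\comm v\pi=\rb_\pi(\rb\,v)$, where
\[
\rb_\epsilon(u)=u,\qquad \rb_{v\cdot\pi}(u)=\rb_\pi(u\,(\rb\,v)),\qquad \rb_{\tilde\mu x.c}(u)=(\rb\,c)\isub{x}{u}.
\]
Induction gives $\rb(c@\pi)=\rb_\pi(\rb\,c)$, and then $\rb\,\underline t=t$.

\emph{The Evaluator.} On $s_1s_2$, evaluate $s_2$ first. If $r_2=\stuck$, create the name $b$ at once, and put $Q=P_2\,\Let\,C_2\,b$ and $V=b$. Otherwise put $Q=P_2$ and $V=C_2$. Then evaluate $s_1$ and continue as in Fig.~\ref{f:ev}, using this $b$ in case \rl{let}. The words are $P=QP_1$ and $C=\App\,C_1V$ in case \rl{stuck}, and $P=QP_1P_3$ and $C=C_3$ otherwise. The shapes and rules of the call tree are unchanged, and binders are again written in order of creation.

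We show by induction that $\underline{\dec{s,\rho}}$ reduces to $PC$, with $C=\dec r$ if $r\ne\stuck$ and $C$ of the form $yv_1\cdots v_n$, $n\ge1$, otherwise. We use the following facts from \cite[Appendix~B]{AG16}: a step in $c$ or in $\pi$ is a step in $c@\pi$; appending commutes with evaluation contexts; and the translation commutes with substitution of values.

Let $u_1=\dec{s_1,\rho}$. The second sub-call gives
\[
\underline{\dec{s_1s_2,\rho}}\ \to^*\ P_2\big(C_2@\tilde\mu x.(\underline{u_1}@(x\cdot\epsilon))\big).
\]
This command is $Q(\underline{u_1}@(V^\bullet\cdot\epsilon))$ if $r_2=\stuck$, and reduces to it in one step otherwise. The first sub-call leads on to $QP_1(C_1@(V^\bullet\cdot\epsilon))$. In case \rl{stuck} this is $PC$. Otherwise two steps lead to $QP_1\,\underline{\dec{s_3,\rho'[x\mapsto b]}}$, and the third sub-call concludes.

The proof of Lemma~\ref{l:fold} now applies, with the first two sub-calls exchanged and the counter advanced between them when $r_2=\stuck$. \qed

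\subsection{Proofs of Section~\ref{s:var} (Variations and Limits)}

\paragraph{Proof of Theorem~\ref{t:strong}.}
In the code of a strong normal form, write an abstraction as $\Lam\,b\,u$, and number its binder together with the $\Let$-binders, from left to right.

Add a procedure $\op$ on closures. The call $\op(\lambda x.s,\rho)$ creates a name $b$, computes $r=\ev(s,\rho[x\mapsto b])$, and calls $\op(r)$ if $r$ is a closure. It returns no result. Its word is $O=\Lam\,b\,P_1C_1$, where $P_1,C_1$ are the words of its first sub-call. If there is a second sub-call, its word replaces $C_1$. In case \rl{stuck}, if $r_2$ is a closure, the evaluator now calls $\op(r_2)$ and uses its word in place of $C_2$. The result of the run is treated in the same way.

In Fig.~\ref{f:ev}, prefixes and cores that are applications are never deleted or duplicated. A core that is an abstraction survives only as $C_2$ in case \rl{stuck}, or as the final core. So the outer abstractions of the normal form correspond one to one to the outermost calls of $\op$. These calls do not affect the rest of the run, except for the choice of new names and addresses.

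Apply Lemma~\ref{l:impl} to the run and, recursively, to the first sub-call of each call of $\op$. The extended run is then finite exactly when $\snf_X(t)$ is defined. In that case it uses \rl{abs} $\mk^*(t)$ times and its word denotes $\snf_X(t)$. Binders are still written in order of creation.

Label a call $\op(s,\rho)$ by $(\op,s,\bar\rho)$. It creates no frame, so there are at most $2(\mk^*(t)+1)\,|t|$ labels. Every call still has at most three sub-calls, and shapes still determine call trees. The proofs of Lemma~\ref{l:labels} and Theorem~\ref{t:bilinear} thus apply with tables twice as large.

In the proof of Lemma~\ref{l:fold}, the summary of a label of $\op$ consists of the number of names created and a nonterminal for $O$. The name $b$ is the counter plus one. The input of a call $\op(r)$ is made of the counter and the names in $r$, all of which are given by linear forms as before. The rest of that proof is unchanged. Comparison is by Theorem~\ref{t:eq}. \qed

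\paragraph{Proof of Proposition~\ref{p:fire}.}
\emph{Point 1.} View fireballs as trees, with de Bruijn indices for bound variables. Let $\theta$ be the assignment of inert terms built in the proof of Lemma~\ref{l:impl}. These terms have no dangling indices, so applying $\theta$ is first-order substitution.

We repeat the proof of Lemma~\ref{l:fold}, with each name $b$ represented by the tree $\theta(b)$. A label $\kappa$ has a list $\mathbf y$ of parameters, one for each variable mapped to a name. Its summary has a nonterminal $F_\kappa(\mathbf y)$ for the fireball $f$ of the call. If the result is a closure $(s',\rho')$, it also has a nonterminal $F_{\kappa,x}(\mathbf y)$ for $\theta(\rho'(x))$, for each $x$ that $\rho'$ maps to a name.

Each heap entry has nonterminals without parameters for its term and for its names. With these, the definitions for variables and abstractions are read off $s$. In case \rl{stuck}, put $F_\kappa(\mathbf y)=\App(F_{\kappa_1}(\mathbf y),F_{\kappa_2}(\mathbf y))$. In cases \rl{var} and \rl{let}, put
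\[
F_\kappa(\mathbf y)=F_{\kappa_3}(\mathbf y'),\qquad F_{\kappa,x}(\mathbf y)=F_{\kappa_3,x}(\mathbf y'),
\]
where $\mathbf y'$ consists of the trees $F_{\kappa_1,x'}(\mathbf y)$ and, for the new variable, $F_{\kappa_2}(\mathbf y)$. In the calls that are executed one by one, the fireball and each name of an input or a result get a nonterminal without parameters, defined in the same way. There are polynomially many definitions, each of polynomial size.

\emph{Point 2.} If \textsc{TreeEq} is in $\mathrm P$, use Point~1. Conversely, take a grammar with definitions $A_j(\mathbf y_j)=T_j$ for $1\le j\le n$, and a nonterminal $A$ without parameters. Read terminal symbols as free variables, and trees as curried applications. Let
\[
t_A=(\lambda A_1.(\lambda A_2.\cdots(\lambda A_n.A)(\lambda\mathbf y_n.T_n)\cdots)(\lambda\mathbf y_2.T_2))(\lambda\mathbf y_1.T_1).
\]
We process the $n$ redexes from the outside. By induction on $j$, once the earlier definitions have been substituted, $\lambda\mathbf y_j.T_j$ applied to inert terms for its parameters reduces by $\beta_i$-steps alone to the inert term that represents the corresponding tree. The $j$-th redex therefore costs one $\beta_\lambda$-step if $A_j$ has parameters, and only $\beta_i$-steps otherwise. So $\mk(t_A)\le n$, and $\nf_\fire(t_A)$ represents the tree of $A$. Distinct trees have distinct representations, so comparing two such terms decides \textsc{TreeEq}. \qed

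\paragraph{Proof of Proposition~\ref{p:qbf}.}
We may assume $\Phi=Q_1x_1\cdots Q_nx_n.\,\phi$, with $n\ge1$ and $\phi$ a formula of height $h$ over $\vee,\wedge,\neg$. Take variables $T_j,F_j$ for $0\le j\le h+n$, and define the \emph{gates of index $j$}:
\[
u\vee_ju'=u\,T_j\,(u'\,T_jF_j),\qquad u\wedge_ju'=u\,(u'\,T_jF_j)\,F_j,\qquad \neg_ju=u\,F_jT_j.
\]
If $u,u'\in\{\mathsf{tt},\mathsf{ff}\}$, a gate of index $j$ reduces to $T_j$ or $F_j$, according to its truth value, by $\beta_v$-steps whose arguments are variables.

Let $B_n$ be $\phi$, with each connective indexed by its height. For $i=n,\dots,1$ let
\[
B_{i-1}=(g_i\,x_1\cdots x_{i-1}\,T_0)\ \circ\ (g_i\,x_1\cdots x_{i-1}\,F_0),
\]
where $\circ$ has index $h+n-i+1$ and is $\vee$ if $Q_i=\exists$ and $\wedge$ otherwise. To \emph{bind $y$ to $v$} in $u$ is to form $(\lambda y.u)v$. Starting from $B_0$ and going outwards, bind $g_i$ to $\lambda x_1\cdots x_i.B_i$ for $i=1,\dots,n$. Then bind $T_j$ to $\mathsf{tt}$ and $F_j$ to $\mathsf{ff}$ for $j=0,\dots,h+n$. The result is $t_\Phi$.

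The bindings form balanced contexts, so we may reduce inside them. First fire the $n$ bindings of the $g_i$. All calls to these functions have arguments among the variables $T_0,F_0$, so they can be unfolded without substituting any abstraction. This yields the quantifier-free expansion of $\Phi$, written with gates over $T_0,F_0$. Each gate has a larger index than the gates in its operands.

Now fire the bindings of $T_0$ and $F_0$. Then, for $j=1,\dots,h+n$, reduce all gates of index $j$ to $T_j$ or $F_j$, and fire the bindings of these two variables. The derivation ends in $\mathsf{tt}$ or $\mathsf{ff}$ according to the value of $\Phi$. It substitutes an abstraction in $n+2(h+n+1)$ steps. \qed

\end{document}
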